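\documentclass[12pt,preprint,eqsecnum,aps,prd]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Exact and all-orders string shape for non-uniform rotation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Nambu-Goto string with one end fixed bends when the other end rotates non-uniformly. Its shape has been known to first order in the deflection, for small radial velocity, and on the assumption that the string follows its end adiabatically. We find the exact shape for arbitrary constant radial and transverse end velocities. When these velocities vary slowly, we construct the shape to all orders. We prove that solutions of the full nonlinear equations which start close to this shape follow it, with an exponentially small error for analytic end motion. Departures from the shape are damped when the end recedes and amplified when it approaches, at a rate that we determine. We also obtain in closed form the first non-vanishing corrections to the energy and angular momentum of the straight string.
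\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Flux tube models of mesons \cite{rft} represent the color field by a straight rotating segment. Nesterenko \cite{nest} observed that a Nambu-Goto string cannot stay straight when the angular velocity $\omega$ changes. Allen, Olsson and Veseli \cite{aov} calculated the bending for a string with one end fixed and the other driven at distance $R$. In their solution the point at radius $r$ is displaced from the chord by the angle
\begin{equation}\label{aov}
\xi=\dot\omega\,g(r),\qquad
g=\frac1{\omega^2}\Big[y\cot y+\frac{y^2}2-\alpha_0\cot\alpha_0-\frac{\alpha_0^2}2\Big],
\end{equation}
where $y=\arcsin\omega r$ and $\alpha_0=\arcsin\omega R$. To this order the energy and angular momentum equal those of the straight string. The derivation is linear in $\xi$ and treats $\dot R$ as small. It also assumes that the string adjusts itself to the instantaneous motion of its end.

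The same authors used Eq.~(\ref{aov}) to compute meson spectra \cite{aov2}. Buisseret, Mathieu and Semay \cite{bms} included retardation, again with a linearized, time-independent profile. They estimate radial quark velocities of $0.3$ to $0.6$, so small $\dot R$ is a serious restriction. For freely moving massive ends there are reductions to equations with shifted arguments and special exact solutions \cite{barb}, and the small oscillations about uniform rotation are well understood \cite{modes}. To our knowledge the driven shape has not been found beyond linear order, and the adiabatic assumption has not been proved.

We do both for planar motion. Our starting point is an exact curved solution for each end velocity below that of light. We expand only in the change $\eps$ of the radial and transverse velocities during one light-crossing time. Neither $\dot R$ nor $\dot\omega R^2$ need be small.

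The curved solutions are invariant under a combined dilation and rotation. They are Lorentzian counterparts of the classical spiral minimal surfaces \cite{spiral}. They are also self-similar strings in the sense of Igata, Houri and Harada \cite{igata}, whose flat-space examples use a pure dilation and are straight. We borrow two techniques: Moore's use of conformal coordinates adapted to a moving boundary \cite{moore}, and Neishtadt's iteration on shrinking complex domains \cite{neish}.

Section~\ref{sec:ng} reduces the string equations to a reflection law. The exact shape is found in section~\ref{sec:exact} and extended to all orders in section~\ref{sec:all}. Section~\ref{sec:valid} proves our main result, the error bound (\ref{main}). Energy, angular momentum and momentum are treated in section~\ref{sec:charges}, and section~\ref{sec:concl} concludes.

\section{The Nambu-Goto string with a driven end}\label{sec:ng}

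We write $X=X^1+iX^2$ for the position in the plane. The string has tension $a$. One end is at the origin, and the other follows a smooth path $z(t)=Re^{i\phi}\neq0$ with $|\dot z|<1$. With $\omega=\dot\phi$, its polar velocity is
\begin{equation}
V=v_R+iv_\perp=\dot R+i\omega R=R\,\dot z/z .
\end{equation}

In orthonormal coordinates $(t,x)$ with $X^0=t$, the string equations are $X_{tt}=X_{xx}$ and $|X_t\pm X_x|=1$. The energy per unit $x$ is $a$. No energy crosses the fixed end, which therefore stays at $x=0$. The general solution is
\begin{equation}\label{gen}
X(t,x)=\frac12\int_{t-x}^{t+x}e^{i\theta(u)}du,\qquad 0\le x\le\ell(t),
\end{equation}
subject to $X(t,\ell)=z(t)$. The angle $\theta$ is defined modulo $2\pi$. We only require it to be measurable, so kinks are allowed, and we ignore sets of measure zero. Taking $|x|\le\ell$ describes a symmetric string with ends at $\pm z$.

Differentiating the end condition gives the reflection law
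\begin{equation}\label{refl}
2\dot z=(1+\dot\ell)e^{i\theta_+}-(1-\dot\ell)e^{i\theta_-},\qquad\theta_\pm=\theta(t\pm\ell).
\end{equation}
Isolating the first term on the right and taking its modulus, we find
\begin{equation}\label{ldot}
1-\dot\ell=\frac{1-|\dot z|^2}{1+\re(\dot z\,e^{-i\theta_-})},\qquad
1+\dot\ell=\frac{|\dot z+e^{i\theta_-}|^2}{1+\re(\dot z\,e^{-i\theta_-})}.
\end{equation}
Both are positive, so $\dot\ell$ and $\theta_+$ are smooth functions of $\theta_-$ and $\dot z$.

With $u=t-\ell$ as independent variable, the first relation is an ordinary differential equation for $t(u)$, smooth in $t$. It can be solved wherever $\theta(u)$ is known, and Eq.~(\ref{refl}) then supplies $\theta$ at $u+2\ell\ge u+2R$. The initial values of $\ell$ and of $\theta$ on $[t-\ell,t+\ell]$ thus determine a unique motion for as long as $z\ne0$.

Let $dA/du=e^{i\theta}$ and $A_\pm=A(t\pm\ell)$. The energy, the momentum $P=a\int X_t\,dx$ and the angular momentum $J=a\int\im(\bar XX_t)\,dx$ are
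\begin{equation}\label{charges}
E=a\ell,\quad P=\frac a2\big[A_++A_--2A(t)\big],\quad
J=\frac a4\im\Big[\int_{t-\ell}^{t+\ell}\!\bar A\,dA+\bar A_+A_-\Big].
\end{equation}
The last term arises because the mixed terms in $4\im(\bar XX_t)$ equal $\partial_x\im[\bar A(t+x)A(t-x)]$.

It is useful to reparametrize by $u=U(\tau)$ and to define a complex function $h$ by $e^h=U'e^{i\theta(U)}$. Then
\begin{equation}\label{conf}
t=\frac{U(\tau+\sigma)+U(\tau-\sigma)}2,\qquad
X=\frac12\int_{\tau-\sigma}^{\tau+\sigma}e^{h(y)}dy,\qquad U'=e^{\re h}.
\end{equation}
Every $h$ gives an exact solution. We seek an $h$ for which the line $\sigma=1$ is the prescribed path.

\section{Exact string shape for constant polar velocity}\label{sec:exact}

Take $h=w\tau$, with $w=\beta+i\alpha$ and $|\alpha|<\pi/2$, and define
\begin{equation}
f(w)=\frac{\sinh w}{w}.
\end{equation}
At $\sigma=1$ we have $z=e^{w\tau}f(w)$ and $dt/d\tau=e^{\beta\tau}\cosh\beta$. The polar velocity is therefore the constant
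\begin{equation}\label{Vw}
V=\frac{w\,|f(w)|}{\cosh\beta},\qquad 1-|V|^2=\frac{\cos^2\alpha}{\cosh^2\beta}.
\end{equation}

Every $V$ with $|V|<1$ occurs exactly once. Indeed, Eq.~(\ref{Vw}) requires $w=\nu V$ with $\nu>0$ and $\Xi(\nu)=1$, where
\begin{equation}\label{Xi}
\Xi(\nu)=\frac{\nu^2|f(\nu V)|^2}{\cosh^2\nu v_R}
=\frac1{|V|^2}\Big(1-\frac{\cos^2\nu v_\perp}{\cosh^2\nu v_R}\Big).
\end{equation}
On $0<\nu<\pi/(2|v_\perp|)$ this function has a positive derivative and rises from $0$ to $|V|^{-2}>1$. For $V=0$ it is $\nu^2$. There is thus a unique, simple root $\nu_0$, which is real analytic in $(v_R,v_\perp)$. We write $w(V)=\nu_0V$.

In the interior of the string $X=e^{w\tau}\sinh(\sigma w)/w$ and $t=e^{\beta\tau}\cosh(\sigma\beta)/\beta$. Eliminating $\tau$ gives the exact shape at fixed time,
\begin{equation}\label{shape}
\frac Xz=\Big(\frac{\cosh\beta}{\cosh\sigma\beta}\Big)^{w/\beta}\,
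\frac{\sinh\sigma w}{\sinh w},\qquad 0\le\sigma\le1 .
\end{equation}
The case $\beta=0$ is understood as a limit and is the uniformly rotating straight string. In general the end moves on a logarithmic spiral, with $\dot\omega R^2=-v_Rv_\perp$. We call Eq.~(\ref{shape}) the spiral string.

To first order in $v_R$ we have $\alpha=\alpha_0$ and $\beta=-\alpha_0\dot\omega/\omega^2$. Equation~(\ref{shape}) then gives $\omega|X|=\sin\sigma\alpha_0$ and
\begin{equation}
\arg\frac Xz=\beta\Big[\frac{\alpha_0}2(1-\sigma^2)+\cot\alpha_0-\sigma\cot\sigma\alpha_0\Big].
\end{equation}
This is Eq.~(\ref{aov}) with $y=\sigma\alpha_0$. The bending remains modest far outside this approximation. We show in Appendix~\ref{app:angle} that
\begin{equation}\label{ten}
|\arg(X/z)|<0.17\ {\rm rad}<10^\circ\qquad\hbox{for all }|V|<1 .
\end{equation}

\section{Adiabatic string shape to all orders}\label{sec:all}

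We now measure time in units of the light-crossing time, $ds=dt/R$, and let the polar velocity vary slowly:
\begin{equation}\label{hyp}
V=V(S),\qquad S=\eps s,\qquad |V|\le v_*<1 .
\end{equation}
The path is recovered from $d\ln z/ds=V$. We assume that $V(S)$ is smooth on the real line, with bounded derivatives. We call the motion analytic if $v_R$ and $v_\perp$ extend to bounded holomorphic functions on a strip about the real axis. Unless stated otherwise, constants depend only on $v_*$, these bounds, the strip and the order of truncation.

We look for $h$ in the form
\begin{equation}\label{ansatz}
h(\tau)=\ln z+k(S),\qquad \frac{ds}{d\tau}=\nu(S),
\end{equation}
with $k$ complex, $\nu$ real, and $s=0$ at $\tau=0$. Let $S_y$ solve $dS_y/dy=\eps\nu(S_y)$ with $S_0=S$. Then
\begin{equation}
H(y)\equiv h(\tau+y)-\ln z(\tau)=k(S_y)+\int_0^y(\nu V)(S_{y'})\,dy'.
\end{equation}
At $\sigma=1$, Eq.~(\ref{conf}) must give $X=z$ and $dt/d\tau=\nu R$. These are three real equations for $q=(k,\nu)$:
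\begin{equation}\label{F}
{\cal F}_\eps[q]\equiv\Big(\frac12\int_{-1}^1e^{H}dy-1,\ \
\frac{e^{\re H(1)}+e^{\re H(-1)}}2-\nu\Big)=0 .
\end{equation}

At $\eps=0$ the left side is an ordinary function of $q(S)$ and $V(S)$,
\begin{equation}
{\cal F}_0=\big(e^kf(\nu V)-1,\ e^{\re k}\cosh\nu v_R-\nu\big).
\end{equation}
It vanishes at $q_0=(-\ln f(w),\nu_0)$, with $w=w(V(S))$. The first component determines $k$, and the second then becomes $\nu(\Xi^{-1/2}-1)$, which has a simple zero. The Jacobian $\partial{\cal F}_0/\partial q$ at $q_0$ therefore has an inverse $B(S)$, bounded for $|V|\le v_*$.

Now substitute $q=\sum_j\eps^jq_j$ and expand Eq.~(\ref{F}) by Taylor's formula. At order $\eps^j$ the unknown $q_j$ enters only as $B^{-1}q_j$, so it is fixed algebraically by the lower orders. The only integrals that occur are $\frac12\int_{-1}^1y^ne^{wy}dy=f^{(n)}(w)$. Each $q_j$ with $j\ge1$ is thus a polynomial without constant term in the first $j$ derivatives of $v_R$ and $v_\perp$. Its coefficients are elementary functions of $\alpha$ and $\beta$.

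Truncation at order $N$ leaves a residual $O(\eps^{N+1})$. For analytic motion, Appendix~\ref{app:exp} constructs a $q$ with the same expansion and an exponentially small residual. In both cases $q=q_0+O(\eps)$ and ${\cal F}_\eps[q]=O(\zeta)$, with all $S$ derivatives, where
\begin{equation}\label{zeta}
\zeta=\eps^{N+1}\quad\hbox{(smooth)},\qquad\zeta=e^{-c/\eps}\quad\hbox{(analytic)}
\end{equation}
and $c>0$. For constant $V$ we recover the spiral string and may take $\zeta=0$.

The first correction has a compact form. Up to $O(\eps^2)$, write $h(\tau+y)-h(\tau)=w_1y+\frac12w'y^2$, where $w'=\nu_0R\,dw/dt$. To this accuracy
\[
z=e^h\big[f(w_1)+\tfrac12w'f''(w)\big],\quad
\frac{dz}{d\tau}=e^{h+w'/2}\sinh w_1,\quad
\frac{dt}{d\tau}=|e^{h+w'/2}|\cosh\re w_1 .
\]
We form $V=R\dot z/z$, compare with Eq.~(\ref{Vw}), and use $f''=f-2f'/w$. The result is
\begin{equation}\label{first}
w_1=w\big(Ve^{-i\Delta}\big),\qquad\Delta=\im\Big[w'\,\frac{w\coth w-1}{w^2}\Big].
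\end{equation}
With Eq.~(\ref{conf}), this gives the response of the string to a slow change of $V$ at any relativistic velocity.

It remains to define the adiabatic string as a function of $t$. To keep the residual from accumulating in the time coordinate, we tie $U$ to the time $t(\tau)$ of the prescribed path:
\begin{gather}
U(\tau)=t(\tau)-\frac12\int_0^1\big[e^{\re h(\tau+y)}-e^{\re h(\tau-y)}\big]dy,\label{U}\\
\theta_{\rm ad}(U(\tau))=\vartheta(\tau)\equiv\im h(\tau),\qquad
\ell_{\rm ad}=\tfrac12\big[U(\tau+1)-U(\tau-1)\big].
\end{gather}
Through Eq.~(\ref{gen}), $\theta_{\rm ad}$ gives an exact solution of the string equations.

From now on a prime means $d/d\tau$. Put $\rho=U'$ and $\rho_\pm=\rho(\tau\pm1)$. Differentiating Eq.~(\ref{U}) and using the second component of Eq.~(\ref{F}) gives $\rho=e^{\re h}(1+O(\zeta))$. It follows that
\begin{equation}\label{ad1}
t\pm\ell_{\rm ad}=U(\tau\pm1)+O(\zeta R),\qquad
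(1\pm\dot\ell_{\rm ad})\,t'=\rho_\pm+O(\zeta R).
\end{equation}
By the first component of Eq.~(\ref{F}), the adiabatic string ends within $O(\zeta R)$ of $z$. By the derivative of that component, the quantities $\vartheta(\tau\pm1)$ and $\dot\ell_{\rm ad}$ obey the reflection law (\ref{refl}) with $\dot z$ changed by $O(\zeta)$. Finally, for $|y-\tau|\le2$,
\begin{equation}\label{ad2}
C^{-1}R\le\rho(y)\le CR,\qquad\rho'(y)=O(R),\qquad\vartheta'(y)=\alpha+O(\eps).
\end{equation}
Here $R$ and $\alpha=\im w(V)$ are taken at $\tau$. We have $\alpha'=O(\eps)$, and Eq.~(\ref{Vw}) gives $|\alpha|\le\arcsin v_*$.

\section{Validity of the adiabatic approach}\label{sec:valid}

Let $(\theta,\ell)$ be any exact motion with the prescribed end. We measure its distance from the adiabatic string by
\begin{equation}
D=\sup_{|u-t|\le\ell}|\theta(u)-\theta_{\rm ad}(u)|+\frac{|\ell-\ell_{\rm ad}|}R .
\end{equation}
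By Eqs.~(\ref{gen}) and (\ref{charges}), the two strings differ by $O(D)$ in $X/R$, $X_t$, $X_x$, $E/aR$, $P/aR$ and $J/aR^2$.

\medskip
\noindent{\bf Theorem.} {\it There are constants $\kappa_0>0$ and $C\ge1$ with the following property. Let $0<\eps\le\kappa\le\kappa_0$, and let $\delta$ be the value of $D$ at $s=0$. Then
\begin{equation}\label{main}
D(s)\le\frac C\kappa\Big[\delta\,\Lambda(0,s)+\frac\zeta\kappa\max_{0\le\bar s\le s}\Lambda(\bar s,s)\Big],
\qquad\Lambda(\bar s,s)=\frac{R(\bar s)}{R(s)}\,e^{C\kappa(s-\bar s)},
\end{equation}
on every interval $[0,s_1]$ on which the right side is at most $\kappa/2$.}
\medskip

The proof has three steps. We derive equations for the deviation, bound it in the mean square, and then bound it pointwise.

\subsection{Equations for the deviation}

Define
\begin{equation}
\eta(y)=\theta(U(y))-\vartheta(y),\quad\psi=\rho\eta,\quad
\lambda=\ell-\ell_{\rm ad},\quad U(\tau_\pm)=t\pm\ell,
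\end{equation}
with $\eta\in(-\pi,\pi]$, and write $\psi_\pm=\psi(\tau_\pm)$. We work on an interval $[0,\tau_*]$ on which
\begin{equation}\label{boot}
|\eta(\tau_-)|\le\kappa,\qquad|\lambda|\le\kappa R,
\end{equation}
and remove this assumption at the end. For small $\kappa_0$ we have $\zeta\le\eps\le\kappa$.

Setting $\theta_\pm=\chi\pm\mu$ turns Eq.~(\ref{refl}) into $\dot z=e^{i\chi}(\dot\ell\cos\mu+i\sin\mu)$. Varying this at fixed $\dot z$ gives $d\mu=-\dot\ell\,d\chi$ and $d\dot\ell=(1-\dot\ell^2)\tan\mu\,d\chi$, that is,
\begin{equation}\label{lin}
(1+\dot\ell)\,d\theta_+=(1-\dot\ell)\,d\theta_-,\qquad
d\dot\ell=\tan\mu\,(1-\dot\ell)\,d\theta_- .
\end{equation}
For the adiabatic string $\mu=\alpha+O(\eps)$. Let $\Delta_\pm=\theta_\pm-\vartheta(\tau\pm1)$. Since the reflection law is smooth, Taylor's formula and Eq.~(\ref{ad1}) give
\begin{equation}\label{taylor}
\begin{split}
\rho_+\Delta_+&=\rho_-\Delta_-+O(R\Delta_-^2+\zeta R),\\
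\lambda'&=\tan\alpha\;\rho_-\Delta_-+O(R\Delta_-^2+\eps R|\Delta_-|+\zeta R).
\end{split}
\end{equation}

Equations~(\ref{ad1}) and (\ref{ad2}) imply $\tau_\pm=\tau\pm1\pm\lambda/\rho_\pm+O(\lambda^2/R^2+\zeta)$. As $\Delta_\pm=\eta(\tau_\pm)+\vartheta(\tau_\pm)-\vartheta(\tau\pm1)$, we have
\begin{equation}
\rho_\pm\Delta_\pm=\big(1+O(\kappa)\big)\psi_\pm\pm\alpha\lambda+O(\kappa|\lambda|+\zeta R).
\end{equation}
In particular $\Delta_-=O(\kappa)$. Substitution in Eq.~(\ref{taylor}) yields
\begin{equation}\label{dev}
\psi_+=\psi_--2\alpha\lambda+O({\cal E}),\qquad
\lambda'=(\psi_--\alpha\lambda)\tan\alpha+O({\cal E}),
\end{equation}
where ${\cal E}=\kappa(|\psi_-|+|\lambda|)+\zeta R$. Moreover $\rho(\tau_\pm)\tau_\pm'=\rho_\pm\pm\lambda'+O(\zeta R)$, so $\tau_\pm'=1+O(\kappa)$. No derivative of $\psi$ appears in these relations.

\subsection{Mean square bound}

Equation~(\ref{dev}) implies
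\begin{equation}
\begin{split}
\psi_+^2\tau_+'-\psi_-^2\tau_-'&=-4\alpha\lambda(\psi_--\alpha\lambda)+O({\cal E}_2),\\
(2\alpha\cot\alpha\;\lambda^2)'&=+4\alpha\lambda(\psi_--\alpha\lambda)+O({\cal E}_2),
\end{split}
\end{equation}
with ${\cal E}_2=\kappa(\psi_-^2+\lambda^2)+\zeta^2R^2/\kappa$. The leading terms cancel in the sum. To absorb the term $\kappa\psi_-^2$ we use a slightly tilted weight,
\begin{equation}\label{W}
W=\int_{\tau_-}^{\tau_+}\big[1+K\kappa(\tau-y)\big]\psi(y)^2dy+2\alpha\cot\alpha\;\lambda^2 .
\end{equation}
Its derivative is
\begin{equation}\label{dW}
W'=K\kappa\Big[\int_{\tau_-}^{\tau_+}\psi^2dy-\sum_\pm|\tau_\pm-\tau|\,\tau_\pm'\,\psi_\pm^2\Big]+O({\cal E}_2),
\end{equation}
and the constant in the last term does not depend on $K$.

For small $\kappa_0$ we have $|\tau_\pm-\tau|\tau'_\pm\ge\frac12$. We fix $K$ so large that the boundary term dominates the $\kappa\psi_-^2$ part of the error, and then require $K\kappa_0\le\frac14$. The factor $\alpha\cot\alpha$ is bounded above and away from zero, so $W$ is comparable to $\int\psi^2dy+\lambda^2$. Hence
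\begin{equation}\label{gron}
W'\le C_1\kappa W+C_1\zeta^2R^2/\kappa,\qquad W(0)=O\big(\delta^2R(0)^2\big).
\end{equation}

For a constant $L$ with $2L\ge C_1+1$, define
\begin{equation}
G(\tau)=\delta R(0)e^{L\kappa\tau}+\frac\zeta\kappa\max_{0\le\bar\tau\le\tau}R(\bar\tau)e^{L\kappa(\tau-\bar\tau)} .
\end{equation}
Integrating Eq.~(\ref{gron}) and using $\int_0^\infty e^{-\kappa y}dy=1/\kappa$, we obtain $W=O(G^2)$. In particular $\lambda=O(G)$.

\subsection{Pointwise bound}

The first of Eqs.~(\ref{dev}) now gives
\begin{equation}\label{bounce}
|\psi_+|\le(1+C_2\kappa)|\psi_-|+O(G).
\end{equation}
Each incoming value $\psi_-$ is either an initial value, of size $O(\delta R(0))$, or the outgoing value $\psi_+$ of an earlier reflection. Successive reflections are separated by more than one unit of $\tau$. Since $Ge^{-L\kappa\tau}$ is nondecreasing, the value of $G$ at the $j$th previous reflection is at most $e^{-L\kappa j}G(\tau)$.

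We choose $L\ge C_2+1$ as well, and iterate Eq.~(\ref{bounce}) back to the initial data:
\begin{equation}
|\psi_+|\le O(G)\sum_{j\ge0}e^{(C_2-L)\kappa j}=O(G/\kappa).
\end{equation}
Every value of $\psi$ on $[\tau_-,\tau_+]$ is an initial value or an earlier $\psi_+$. Therefore $D=O(G/\kappa R)$. Because $ds/d\tau$ is bounded above and below, this is Eq.~(\ref{main}) on $[0,\tau_*]$.

Suppose now that the right side of Eq.~(\ref{main}) is at most $\kappa/2$ on $[0,s_1]$, and that $s(\tau_*)<s_1$. Then $D\le\kappa/2$ at $\tau_*$, also when $\tau_*=0$. The function $\lambda$ is continuous. For slightly later times $\tau_-$ lies in $[\tau_-(\tau_*),\tau_+(\tau_*)]$, where $|\eta|\le\kappa/2$. Thus Eq.~(\ref{boot}) persists beyond $\tau_*$, and so holds up to $s_1$. This proves the theorem.

\subsection{Consequences}\label{sec:cons}

In the first two cases below we assume that $R$ never falls below a fixed fraction of an earlier value, and we take $\kappa=\eps$ sufficiently small.

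(i) {\it Analytic motion.} If $\delta\le e^{-c/\eps}$, Eq.~(\ref{main}) gives $D=O(\eps^{-2}e^{-c/\eps+C\eps s})$. Hence
\begin{equation}
D\le e^{-c/(3\eps)}\qquad\hbox{for}\quad0\le s\le\frac c{2C\eps^2}.
\end{equation}
This interval is much longer than the time $1/\eps$ over which $V$ changes appreciably.

(ii) {\it Acceleration switched on smoothly.} Let $V$ be constant for $S\le1$, and let the string start as the spiral string, for instance straight and uniformly rotating. Then $\delta=0$, and $D=O(\eps^{N-1})$ on any fixed interval of $S$. The adiabatic strings of orders $N$ and $N+2$ differ by $O(\eps^{N+1})$. Applying the bound at order $N+2$ therefore improves the error at order $N$ to $O(\eps^{N+1})$. The series of section~\ref{sec:all} is thus the asymptotic expansion of the true motion.

(iii) {\it Receding end.} If $v_R\ge v_0>0$, then $R(\bar s)/R(s)\le e^{-v_0(s-\bar s)}$. We fix $\kappa=\min(\kappa_0,v_0/2C)$. For small $\delta$ and $\eps$, and with constants depending on $v_0$,
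\begin{equation}
D=O\big(\delta e^{-v_0s/2}+\zeta\big)\qquad\hbox{for all }s\ge0 .
\end{equation}
The string forgets its initial shape. For constant $V$ we may restart the estimate with ever smaller $\kappa$, which gives $D=O(R^{-p})$ for every $p<1$.

(iv) {\it Approaching end, and sharpness.} Let $V$ be constant, so that $\zeta=0$. Replacing $K$ by $-K$ in Eq.~(\ref{dW}) gives $W'\ge-O(\kappa)W$ for as long as $D\le\kappa$. Since $W=O(R^2D^2)$,
\begin{equation}
D(s)\ge\frac{\sqrt{W(0)}}{C\,R(s)}\,e^{-C\kappa s}.
\end{equation}
The power of $R$ in Eq.~(\ref{main}) is therefore sharp. If $v_R<0$ and $\kappa<|v_R|/C$, the right side grows without bound. Every nonzero perturbation of a contracting spiral string then reaches size $\kappa$ before the end arrives at the origin.

\section{Energy, angular momentum, and momentum of the curved string}\label{sec:charges}

\subsection{Constant polar velocity}

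For the spiral string at $\tau=0$ we have $A=e^{wy}/w$ with $|y|\le1$, $\ell=f(\beta)$ and $z=f(w)$. The point $u=t$ is at $e^{\beta y}=\cosh\beta$. Equation~(\ref{charges}) gives the exact values
\begin{align}
E&=aR\,\frac{f(\beta)}{|f(w)|},\label{Eex}\\
J&=aR^2\,\frac{(\alpha/\beta)\sinh2\beta-\sin2\alpha}{4|\sinh w|^2},\\
P_R+iP_\perp&=aR\,\frac{\cosh w-(\cosh\beta)^{w/\beta}}{\sinh w},
\end{align}
where $P_R+iP_\perp=Pe^{-i\phi}$. At $v_R=0$ these are the straight string values. The quantities $E$, $J$ and $P_\perp$ are even in $v_R$, while
\begin{equation}
P_R=aR\,\frac{v_R\alpha_0}{v_\perp^3}\Big[1-\cos\alpha_0-\frac{v_\perp\alpha_0}2\Big]+O(v_R^3).
\end{equation}
With $v_Rv_\perp=-\dot\omega R^2$, this is the radial momentum found in Ref.~\cite{aov}.

\subsection{Slowly varying radius and angular velocity}

We now return to the regime of Ref.~\cite{aov}. Let $R$ and $\omega$ be smooth functions of $\eps t$ with bounded derivatives. Let $R$ be bounded above and away from zero, and $|\omega R|$ away from $1$. The assumptions of section~\ref{sec:all} then hold uniformly in $\eps$. We calculate with an adiabatic string for which $\zeta\le\eps^4$. The results apply to the true motion whenever $D=O(\eps^4)$, as in cases (i) and (ii).

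In this regime $\Omega=d\theta_{\rm ad}/du=\vartheta'/\rho$ is a function of $\eps u$ with bounded derivatives. Equation~(\ref{gen}) gives $Xe^{-i\theta_{\rm ad}(t)}=\sin(\Omega x)/\Omega+O(\eps x^3)$, with $|\Omega|\ell_{\rm ad}=|\alpha_0|+O(\eps)<\pi/2$. We may therefore write $X=re^{i(\phi+\xi(r,t))}$. Here $\xi$ and $\xi_r$ are $O(\eps)$, each time derivative brings another factor of $\eps$, and $\xi=O(\zeta)$ at $r=R$.

In these coordinates the Lagrangian is $-a\int Q\,dr$, with $Q^2=1-r^2(\omega+\xi_t)^2+r^2\xi_r^2$. Thus
\begin{equation}\label{EJ}
E=a\int_0^R\frac{1+r^2\xi_r^2}Q\,dr,\qquad J=a\int_0^R\frac{r^2(\omega+\xi_t)}Q\,dr .
\end{equation}
The equation of motion is $(r^2\xi_r/Q)_r=(r^2(\omega+\xi_t)/Q)_t$. We integrate it from the origin and put $\gamma=(1-\omega^2r^2)^{-1/2}$. This gives $\xi=\dot\omega g+O(\eps^3)$ and $\xi_t=(\dot\omega g)_t+O(\eps^4)$, where
\begin{equation}\label{geq}
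r^2\gamma\,g_r=\int_0^r\bar r^2\gamma^3d\bar r=\frac{\tan y-y}{\omega^3},\qquad g(R)=0,
\end{equation}
and $y=\arcsin\omega r$. The solution is the function $g$ of Eq.~(\ref{aov}). That formula is therefore correct through second order.

Expanding Eq.~(\ref{EJ}) about the straight string, we find, up to $O(\eps^4)$,
\begin{equation}\label{dJ}
\delta J=a\int_0^R\Big[r^2\gamma^3\xi_t-\frac12\partial_\omega(r^2\gamma)\,\xi_r^2\Big]dr,\qquad
\delta E-\omega\,\delta J=\frac a2\int_0^Rr^2\gamma\,\xi_r^2\,dr .
\end{equation}
Define $M(R,\omega)=a\int_0^Rr^2\gamma g_r^2\,dr$. By Eq.~(\ref{geq}),
\begin{equation}\label{M}
M=\frac a{\omega^5}\int_0^{\alpha_0}(1-y\cot y)^2dy
=\frac a{\omega^5}\Big(\alpha_0-\frac{\alpha_0^3}3-\alpha_0^2\cot\alpha_0\Big).
\end{equation}
It is positive, and tends to $aR^5/45$ for slow rotation.

Integration by parts gives $M=-a\int r^2\gamma^3g\,dr$, and hence also $M=-a\int(2r^2\gamma^3g+r^2\gamma g_r^2)\,dr$. The last form is stationary in $g$, so
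\[
\partial_\omega M=-a\int_0^R\big[2\partial_\omega(r^2\gamma^3)\,g+\partial_\omega(r^2\gamma)\,g_r^2\big]dr .
\]
We now take the time derivative outside the first integral in Eq.~(\ref{dJ}). There is no boundary term, because $g(R)=0$. The result is
\begin{align}
J-J_{\rm straight}&=-\frac d{dt}(M\dot\omega)+\frac12\,\partial_\omega M\,\dot\omega^2+O(\eps^4),\label{J2}\\
E-E_{\rm straight}&=\omega\,(J-J_{\rm straight})+\frac12M\dot\omega^2+O(\eps^4).\label{E2}
\end{align}
These are the Noether charges obtained by adding $\frac12M\dot\omega^2$ to the straight string Lagrangian.

As a check, insert $R=v_Rt$ and $\omega=v_\perp/R$. Equation~(\ref{E2}) and the expansion of the exact Eq.~(\ref{Eex}) both give
\[
E-E_{\rm straight}=aR\,\frac{v_R^2}{v_\perp^3}\Big[\frac{\tan\alpha_0}2-\frac{\alpha_0^2\cot\alpha_0}2-\frac{\alpha_0^3}3\Big]+O(v_R^4).
\]

\section{Conclusions}\label{sec:concl}

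The first-order shape function of Ref.~\cite{aov} is the leading term of the exact solution (\ref{shape}). This solution exists for every end velocity below that of light. Seen from the fixed end, it stays within $10^\circ$ of the chord. Expanding about it gives the adiabatic shape to all orders, with no smallness condition on the radial velocity.

The bound (\ref{main}) replaces the adiabatic assumption by a theorem about the nonlinear equations. It also exposes a limitation that a static profile cannot show. A receding end damps the string's vibrations relative to its length, but an approaching end amplifies them. In the regime of Ref.~\cite{aov}, bending first affects the energy and angular momentum at second order, through the single function $M$.

Our results concern a classical planar string with prescribed end motion. We have not evaluated the constants in Eq.~(\ref{main}), and they are not claimed to be uniform as $v_*\to1$. Nor have we included the reaction of the string on the quark. For light mesons $\eps$ need not be small, and the theorem then makes no prediction.

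\appendix

\section{Bound on the bending angle}\label{app:angle}

Changing the sign of $\alpha$ or of $\beta$ conjugates Eq.~(\ref{shape}), and the string is straight if either vanishes. We therefore take $\alpha,\beta>0$. Differentiation gives
\begin{equation}
\frac{d\ln X}{d\sigma}=\frac{\cos^2\sigma\alpha}{|\sinh\sigma w|^2}\;w\,(\tanh\sigma\beta-i\tan\sigma\alpha).
\end{equation}
The imaginary part has the sign of $\alpha\tanh\sigma\beta-\beta\tan\sigma\alpha$, which is negative for $0<\sigma\alpha<\pi/2$. The polar angle is thus monotonic along the string. Its total change can only grow if we continue the string up to $\sigma\alpha=\pi/2$. Hence
\begin{equation}\label{ang}
0\le\arg\frac Xz\le\frac\pi2\,\frac{\ln\cosh b}b-\arctan\frac{2b}\pi,\qquad b=\frac{\pi\beta}{2\alpha}.
\end{equation}

Both $b^{-1}\ln\cosh b=\int_0^1\tanh(by)\,dy$ and the arctangent are concave in $b$. We replace the first term by its tangent at $b=\frac12$ on $[0,1]$, and by its tangent at $b=\frac32$ on $[1,2]$. The resulting upper bounds are convex, so they are largest at an endpoint. Their endpoint values are less than $0.03$ and $0.16$ on the first interval, and less than $0.16$ and $0.167$ on the second.

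For $b\ge2$ we have $\ln\cosh b<b-\frac23$. With $y=\pi/(2b)$, the right side of Eq.~(\ref{ang}) is then less than $\arctan y-\frac23y$. The maximum of this function, at $y^2=\frac12$, is less than $0.15$. This proves Eq.~(\ref{ten}).

\section{Exponentially accurate solution of the shape equation}\label{app:exp}

We continue the three real components of Eq.~(\ref{F}) holomorphically in the three real components of $q$ and in $v_R$ and $v_\perp$. Choose $d>0$ so that $V$, $q_0$, $B$ and $B^{-1}$ are holomorphic and bounded, with bounded derivatives, on $|\im S|<d$. Let $m=1+\sup|\nu_0|$, and for holomorphic $p$ define
\begin{equation}
\|p\|_S=\sup_{|\tilde S-S|\le m\eps}\big(|p|+|dp/d\tilde S|\big).
\end{equation}

If $\|q-q_0\|_S<1$, the flow $S_y$ stays in this disc for $-1\le y\le1$. The difference ${\cal F}_\eps[q]-{\cal F}_0[q]$ at $S$ is then holomorphic in $q$ and of size $O(\eps)$. By Cauchy's estimate along complex lines in $q$, its Lipschitz constant on the ball $\|q-q_0\|_S\le\frac12$ is $O(\eps)$. In addition, the pointwise map $q\mapsto q-B{\cal F}_0[q]$ has derivative $O(|q-q_0|)$. The map $T[q]=q-B{\cal F}_\eps[q]$ therefore satisfies, at $S$,
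\begin{equation}\label{lip}
|T[q_0]-q_0|\le C_0\eps,\qquad|T[q]-T[\tilde q]|\le C_3\eps\,\|q-\tilde q\|_S,
\end{equation}
provided $q$ and $\tilde q$ lie in that ball and are within $2C_0\eps$ of $q_0$ at $S$.

Choose $K_1\ge2m$ large and $\eps$ small, so that $\max(C_3,2C_0)(\eps+2/K_1)\le\frac12$. Let $\Sigma_n$ be the strip $|\im S|<d-nK_1\eps$. Set $q^{(0)}=q_0$, and $q^{(n+1)}=T[q^{(n)}]$ on $\Sigma_{n+1}$. We claim that
\begin{equation}\label{ind}
\sup_{\Sigma_{n+1}}|q^{(n+1)}-q^{(n)}|\le2^{-n}C_0\eps .
\end{equation}
This holds for $n=0$. If it holds up to $n$, then $q^{(n)}$ and $q^{(n+1)}$ are within $2C_0\eps$ of $q_0$ on $\Sigma_{n+1}$. For $S\in\Sigma_{n+2}$, Cauchy's estimate gives
\[
\|p\|_S\le\Big(1+\frac2{K_1\eps}\Big)\sup_{\Sigma_{n+1}}|p| .
\]
Both iterates thus lie in the ball, and Eq.~(\ref{lip}) gives Eq.~(\ref{ind}) for $n+1$.

We stop when $n+1$ is the integer part of $d/(2K_1\eps)$, and take $q=q^{(n)}$. Its three components are real for real $S$. On $|\im S|<d/2$ we have $q=q_0+O(\eps)$ and
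\begin{equation}
{\cal F}_\eps[q]=-B^{-1}\big(q^{(n+1)}-q^{(n)}\big)=O(e^{-c/\eps}),\qquad c=\frac{d\ln2}{2K_1}.
\end{equation}
Cauchy's estimate extends both bounds to all derivatives on the real axis.

Finally, suppose that $q$ differs from the series truncated at order $N$ by $O(\eps^j)$, with all derivatives, where $1\le j\le N$. This is true for $j=1$. Subtracting the equations satisfied by the two functions and multiplying by $B$ improves the difference to $O(\eps^{j+1})$. Hence $q$ has the expansion of section~\ref{sec:all}.

\begin{thebibliography}{99}

\bibitem{rft} D. LaCourse and M. G. Olsson, Phys. Rev. D {\bf 39}, 2751 (1989); A. Yu. Dubin, A. B. Kaidalov and Yu. A. Simonov, Phys. Atom. Nucl. {\bf 56}, 1745 (1993); M. G. Olsson and S. Veseli, Phys. Rev. D {\bf 51}, 3578 (1995).

\bibitem{nest} V. V. Nesterenko, Z. Phys. C {\bf 47}, 111 (1990).

\bibitem{aov} T. J. Allen, M. G. Olsson and S. Veseli, ``Adiabatic string shape for non-uniform rotation,'' Phys. Rev. D {\bf 59}, 094011 (1999), hep-ph/9810363.

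\bibitem{aov2} T. J. Allen, M. G. Olsson and S. Veseli, ``Curved QCD string dynamics,'' Phys. Rev. D {\bf 60}, 074026 (1999), hep-ph/9903222.

\bibitem{bms} F. Buisseret, V. Mathieu and C. Semay, ``String deformations induced by retardation effects,'' hep-ph/0605328.

\bibitem{barb} B. M. Barbashov and A. M. Chervyakov, Teor. Mat. Fiz. {\bf 89}, 105 (1991); B. M. Barbashov and G. S. Sharov, Teor. Mat. Fiz. {\bf 101}, 253 (1994).

\bibitem{modes} G. S. Sharov, hep-ph/0004003; J. Zahn, arXiv:1310.0253; J. Sonnenschein and D. Weissman, arXiv:1801.00798.

\bibitem{spiral} J. K. Whittemore, ``Spiral minimal surfaces,'' Trans. Amer. Math. Soc. {\bf 19}, 315 (1918); A. V. Kiselev and V. I. Varlamov, ``On spiral minimal surfaces,'' math/0602435.

\bibitem{igata} T. Igata, T. Houri and T. Harada, ``Self-similar motion of a Nambu-Goto string,'' arXiv:1608.03698.

\bibitem{moore} G. T. Moore, J. Math. Phys. {\bf 11}, 2679 (1970).

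\bibitem{neish} A. I. Neishtadt, J. Appl. Math. Mech. {\bf 48}, 133 (1984).

\end{thebibliography}

\end{document}
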